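# The Zarankiewicz problem for quadrilaterals below a projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let z(n) be the largest number of edges in a C₄-free subgraph of K_{n,n}, and let N = q²+q+1. For 3 ≤ h ≤ q/2 we prove

$$z(N-h)\le (q+1)(N-2h)+\tfrac h2\bigl(1+\sqrt{4h-3}\bigr).$$

The bound is attained by deleting a subplane from a projective plane. It determines the second-order terms of z(n) and ex(n,C₄) throughout this range when q is a prime power, and it proves a conjecture of Dybizbański, Dzido and Radziszowski. For h ≤ ε√q we show that every near-extremal graph embeds in a projective plane of order q. We also improve the upper bounds k²+k+O(1) on the ordinary and bipartite k-colour Ramsey numbers of C₄ by a power of k.

## 1. Introduction

Reiman [16] proved that

$$z(m)\le R(m):=\tfrac m2\bigl(1+\sqrt{4m-3}\bigr).$$

Equality holds for m = N = q²+q+1 whenever a projective plane of order q exists. Deleting h points and h lines with s incidences between them from such a plane leaves

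$$(q+1)(N-2h)+s \tag{1}$$

incidences. For large h ≤ q this is about qh/2 below R(N−h). The basic question is whether other graphs can do better than (1).

### Previous results

**Zarankiewicz numbers.** For prime powers q and h ≤ 3, the number z(N−h) was determined by Damásdi, Héger and Szőnyi [5] and by Dybizbański, Dzido and Radziszowski [6]. The latter authors conjectured the value for h = 4.

**Turán numbers.** Füredi [8] determined ex(N,C₄) for prime powers q > 13. Firke, Kosek, Nash and Williford [7] determined ex(N−1,C₄) for q a power of 2. He, Ma and Yang [9] proved stability on N vertices for large even q.

Ma and Yang [14] proved ex(N−h,C₄) ≤ ½q(q+1)² − 0.92hq for large h ≤ 0.01q. The constant improves to 1−o(1) when h → ∞ and h = o(q). This disproved Erdős's conjecture that ex(n,C₄) = ½n^{3/2} + ¼n + o(n). They speculated that their bound persists up to h = (1−o(1))q.

**Ramsey numbers.** Let r_k(C₄) and b_k(2) be the least n such that every k-colouring of the edges of K_n, respectively K_{n,n}, has a monochromatic C₄. For prime powers k we have r_k(C₄) ≥ k²+2 [11, 12] and b_k(2) ≥ k²+1 [6].

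The upper bound r_k(C₄) ≤ k²+k+1 is due to Irving [10] and Chung and Graham [4]. To my knowledge it has since been improved only by additive constants (see [13] for even k). In the bipartite case, b_k(2) ≤ k²+k−2 for k ≥ 5 [6].

### New results

Throughout, q and h are integers and N = q²+q+1. We assume that q is a prime power only where stated. The first theorem bounds every C₄-free graph by (1), with Reiman's bound applied to the deleted part, even though the graph need not come from a plane.

**Theorem 1.** If q ≥ 5 and 3 ≤ h ≤ q/2 + √(q/2) + 1, then

$$z(N-h)\le (q+1)(N-2h)+R(h).$$

**Corollary 2.**

(a) If r is a prime power and q = r^j with j ≥ 3, then
$$z(q^2+q-r^2-r)=(q-r)(q^2+qr+2q-r^2).$$

(b) For prime powers q ≥ 7 and h = 4, 5, 6, the difference z(N−h) − (q+1)(N−2h) equals 9, 12, 16 respectively. The formula z(q²+q−3) = q³+2q²−6q+2, which is Conjecture 5 of [6], holds for every prime power q.

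(c) Suppose √n = q+τ with 1/4 ≤ τ ≤ 1/2. If q is a prime power, then
$$z(n)=n^{3/2}+\tau n+O(n^{3/4}),\qquad \operatorname{ex}(n,C_4)=\tfrac12n^{3/2}+\tfrac{\tau}{2}n+O(n^{3/4}).$$
The upper bounds hold for all q. For z(n), the exponent 3/4 is best possible.

For smaller h the problem reduces exactly to a question about planes. Let I_q(h) be the largest number of incidences between h points and h lines in any projective plane of order q.

**Theorem 3.** There is an absolute constant ε > 0 such that the following holds for 3 ≤ h ≤ ε√q. Every C₄-free subgraph of K_{N−h,N−h} with at least (q+1)(N−2h) edges is a subgraph of the incidence graph of a projective plane of order q. Consequently, whenever such a plane exists,

$$z(N-h)=(q+1)(N-2h)+I_q(h).$$

**Theorem 4.**

(a) b_k(2) ≤ k² + k − ⌊k^{2/3} − k^{1/3}⌋ for all k ≥ 8.

(b) r_k(C₄) ≤ k² + k − Ω(√k) for all large k.

(c) r_k(C₄) ≤ k² + k − k^{2/3} + O(k^{1/3}) for even k.

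Theorem 1 follows from a sum-of-squares identity involving a truncated degree vector. One ingredient, the count (3) of paths of length two from a vertex, is also used in [3, 14]. Adding points to parallel classes is a classical method in finite geometry. The strategy of embedding a graph in a plane and then recovering a polarity comes from Füredi and from He, Ma and Yang (see [9]).

Theorems 3 and 4(b) use three published results.

* **Metsch** ([15], see [9, Theorem 2.1]). Let q ≥ 3900. A family of at least q² subsets of size q+1 of an N-set, any two meeting in exactly one point, extends to a projective plane of order q.
* **De Bruijn–Erdős** [2]. In a projective plane, m non-collinear points determine at least m lines.
* **Baer** [1]. Every polarity of a projective plane of order q has at least q+1 absolute points, that is, points lying on their own polar line.

## 2. Proof of Theorem 1

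### Notation

Write h = r²+r+1 with r ≥ 1 real. Then R(h) = h(r+1), and the upper bound on h says that q ≥ 2r². Put

$$n=N-h=(q-r)(q+r+1),\qquad c=q-r^2,\qquad V=c(q-r),\qquad \kappa=c(2r+1).$$

The bound in Theorem 1 equals qn+V. Let G be a C₄-free bipartite graph with sides X₁, X₂ of size n, and define δ by

$$e(G)=qn+V-\delta .$$

We must show that δ ≥ 0.

Vectors are indexed by the 2n vertices, and a scalar also denotes the corresponding constant vector. Maxima and products of vectors are coordinatewise. An unlabelled Σ runs over all vertices. Let d be the degree vector, and set

$$v=d-q,\quad u=\max(v,0),\quad w=\max(-v,0),\quad y=\max(w-r,0),\quad t=v+y=\max(v,-r).$$

Let Y_i be the sum of y over X_i, and let σ_i = Y_i − δ. On X_i, the vector v has sum V−δ and the vector t has sum V+σ_i.

Let A be the adjacency matrix of G. Let J be the block-diagonal matrix with an all-ones block for each side. Let D be the 0/1 matrix marking pairs of distinct vertices on the same side with no common neighbour. Since G is C₄-free,

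$$A^2=J+\operatorname{diag}(d-1)-D. \tag{2}$$

Apply this to the all-ones vector, using Ad = qd + Av and n = q²+c−r. We obtain

$$D\mathbf 1=c-r+(q-1)(1-v)-Av. \tag{3}$$

Finally, define

$$\rho=At+ru-c,\qquad Q=t^{\mathsf T}Dt+2r\,u^{\mathsf T}D\mathbf 1 .$$

With w′ = min(w,r) we have t = u − w′, so

$$Q=u^{\mathsf T}Du+w'^{\mathsf T}Dw'+2u^{\mathsf T}D(r-w')\ \ge\ 0. \tag{4}$$

### The identity

**Lemma 5.** Let g(a) = a((q−2r²+a+1)a + c). Then

$$\|\rho\|^2+Q+\sum\varphi=2\kappa\delta+\sigma_1^2+\sigma_2^2+2r\,u^{\mathsf T}Ay,$$

where

$$\varphi=\begin{cases}
u(u-1)\bigl(q-3r^2+2r(q-1)-u\bigr)&\text{if }v\ge0,\\
g(w)&\text{if }-r\le v\le 0,\\
g(r)+(q+4cr)y&\text{if }v<-r.
\end{cases}$$

*Proof.* Expanding the square gives

$$\|\rho\|^2=t^{\mathsf T}A^2t+2r\,u^{\mathsf T}At+\sum(r^2u^2-2cdt-2rcu)+2nc^2 .$$

By (2) and (3),

$$t^{\mathsf T}A^2t=\sigma_1^2+\sigma_2^2+2V\sum t-2V^2+\sum(d-1)t^2-t^{\mathsf T}Dt,$$

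$$u^{\mathsf T}At=u^{\mathsf T}Ay-u^{\mathsf T}D\mathbf 1+\sum u\bigl(c-r-(q-1)(u-1)\bigr).$$

Also 2nc² − 2V² = 2κV = 2κδ + κΣv, and V − cd = −c(r+v). Substituting gives the identity with

$$\varphi=-(q+v-1)t^2+2c(r+v)t-r^2u(u-2)+2r(q-1)u(u-1)-\kappa v .$$

The three cases follow by putting (t,u) = (v,v), (−w,0) and (−r,0). ∎

### Three estimates

**The cross term.** Let u′ = max(u−1,0), so that u ≤ 1+u′ and u′² ≤ u(u−1). On the support of y we have d = q−r−y. Hence

$$\mathbf 1^{\mathsf T}Ay\le q\sum y-\|y\|^2,\qquad \|Ay\|^2\le Y_1^2+Y_2^2+(q-r)\|y\|^2,$$

where the second bound uses (2). By the inequality of arithmetic and geometric means,

$$2r\,u'^{\mathsf T}Ay\le \frac{r(q-r)}2\|u'\|^2+\frac{2r}{q-r}\|Ay\|^2 .$$

When these bounds are combined, the terms in ‖y‖² cancel:

$$2r\,u^{\mathsf T}Ay\le 2rq\sum y+\frac{r(q-r)}2\sum u(u-1)+\frac{2r}{q-r}(Y_1^2+Y_2^2).$$

Lemma 5 therefore yields the main inequality

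$$\|\rho\|^2+Q+\sum\psi\ \le\ 2\kappa\delta+\sum_{i=1}^2\Bigl(\sigma_i^2+\frac{2r}{q-r}Y_i^2\Bigr). \tag{5}$$

Here, with U = (q−r)(1+3r/2) − r² − r,

$$\psi=\begin{cases}
u(u-1)(U-u)&\text{if }v\ge0,\\
g(w')+\bigl(q+2r(q-2r^2)\bigr)y&\text{if }v\le0.
\end{cases} \tag{6}$$

Since q ≥ 2r², we have ψ ≥ cw ≥ 0 wherever v ≤ 0.

**The mean of ρ.** At every vertex, vt ≥ t+ry. If v ≥ −r, this is v² ≥ v, which holds because v is an integer. If v < −r, then vt = r²+ry and t = −r.

Consequently, for {i,j} = {1,2},

$$\begin{aligned}
\sum_{X_j}\rho&=\sum_{X_i}dt+r\sum_{X_j}u-cn\\
&\ge(q+1)(V+\sigma_i)+rY_i+r(V-\delta)-cn=(q+r+1)\sigma_i .
\end{aligned}$$

By Cauchy–Schwarz,

$$\sum_{X_j}\rho^2\ge\Bigl(1+\frac{2r+1}{q-r}\Bigr)\sigma_i^2\qquad\text{whenever }\sigma_i\ge0. \tag{7}$$

**Large degrees.** The sum of d(d−1) over either side is at most n(n−1). Since d(d−1) = q(q−1)+2qv+v(v−1), this rearranges to

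$$\sum_{X_i}v(v-1)\le h(q-r)(q-r-1)+2q\delta. \tag{8}$$

All terms on the left are nonnegative.

### Conclusion

Suppose δ < 0. By (8), (u−½)² ≤ h(q−r−½)² at every vertex. As √h ≤ r+¾, we get

$$U-u\ \ge\ U-\tfrac12-(r+\tfrac34)(q-r-\tfrac12)=\tfrac14(q-3r)(2r+1)-\tfrac18 .$$

Now q−3r ≥ 1/5. This follows from q ≥ 5 if r ≤ 8/5, and from q ≥ 2r² otherwise. Hence U > u, and ψ ≥ 0 everywhere. So the left side of (5) is at least ‖ρ‖².

On the other hand, σ_i > Y_i ≥ 0 for both i. By (7), the right side of (5) is at most 2κδ+‖ρ‖², which is less than ‖ρ‖². This contradiction proves Theorem 1. ∎

The same inequalities control graphs close to the bound.

**Lemma 6.** Suppose q is sufficiently large, 3 ≤ h ≤ q^{2/3} and δ ≤ q. Then, at every vertex,

$$\psi\ge cw,\qquad \psi\ge rqy,\qquad \psi\ge \tfrac15 rq\,u(u-1).$$

Moreover,

$$Q+\sum\psi\le2\kappa\delta+2\delta^2,\qquad \|\rho\|^2=O(rq\delta).$$

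*Proof.* We have δ ≥ 0 by Theorem 1, and r ≤ q^{1/3}. By (8), u ≤ 1+q√(h+2) ≤ 1+(r+5/4)q. Thus

$$U-u\ge (r/2-1/4)q-O(r^2)\ge rq/5.$$

The three pointwise bounds now follow from (6).

For {i,j} = {1,2}, put

$$E_i=\sigma_i^2+\frac{2r}{q-r}Y_i^2-\sum_{X_j}\rho^2 .$$

If σ_i < 0, then |σ_i|+Y_i = δ, so E_i ≤ δ². If σ_i ≥ 0, then (7) gives

$$E_i\le\frac{2rY_i^2-(2r+1)(Y_i-\delta)^2}{q-r}\le\frac{2r(2r+1)}{q-r}\,\delta^2\le\delta^2 .$$

So (5) gives Q+Σψ ≤ 2κδ+2δ² = O(rqδ). As ψ ≥ rqy, it follows that Y₁+Y₂ = O(δ). Substituting this into (5) bounds ‖ρ‖². ∎

## 3. Proof of Corollary 2

**(a)** The plane PG(2,r^j) has a subplane of order r, and r^j ≥ 2r². Deleting the subplane gives s = R(h) in (1), so Theorem 1 is attained.

**(b)** The integer parts of R(4), R(5), R(6) are 9, 12, 16. These values of s occur in every plane:

* Three collinear points, a fourth point off their line, and the four lines they determine have 9 incidences.
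* A quadrangle, two of its diagonal points and its six sides have 16 incidences.
* Removing one of these diagonal points and a side through it leaves 12.

Theorem 1 applies for q ≥ 7, and for h = 4 it also applies to q = 5. The cases h = 4, q ≤ 4 are in [6, Table 1].

**(c)** Here n = N−h with 1 ≤ h ≤ q/2+1. We have the identity

$$q(q+1)(N-2h)=n(n-1)-h(h-1). \tag{9}$$

Hence (q+1)(N−2h) = n²/q + O(q) = n^{3/2} + τn + O(√n). The upper bound on z(n) follows from Theorem 1, or from z(n) ≤ R(N) when h ≤ 2. The bipartite double cover of a C₄-free graph is C₄-free, so 2ex(n,C₄) ≤ z(n).

The lower bound on z(n) is (1). For ex(n,C₄), delete h vertices from the usual polarity graph, which has ½q(q+1)² edges and maximum degree q+1.

Finally, let q be a square prime power and h = ⌊q/2⌋. Choose h points and h lines at random from a subplane of order √q. The expected number of incidences is h²(√q+1)/(q+√q+1) = Ω(n^{3/4}). By (1), the error term for z(n) cannot be improved. ∎

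## 4. Proof of Theorem 3

All implied constants are absolute, and ε is chosen small in terms of them. Note that h² ≤ ε²q and that q ≥ 9/ε² is large.

Use the notation of Section 2. The hypothesis says that δ ≤ h(r+1), so rδ ≤ h². Lemma 6 gives

$$\|\rho\|^2=O(qh^2),\qquad \sum y\le\sum w=O(h^2),\qquad\sum u(u-1)=O(h^2). \tag{10}$$

In particular every degree is q+O(h²), every entry of Ay is O(h²), and ΣAy = O(qh²).

Call the vertices of X₁ *points* and those of X₂ *lines*, and identify each line with its set of neighbours. Disjoint lines are *parallel*. Put m = D**1**. For a point, m counts the points not collinear with it. For a line, m counts its parallels. Equation (3) becomes

$$m=(q-1)(1-v)+r(u-1)-\rho+Ay. \tag{11}$$

A vertex is *high* if its degree is q+1, and *low* if its degree is at most q.

### Step 1: every vertex is high or low

At a high vertex, m = Ay−ρ. Since m is a nonnegative integer, this implies m ≤ 2Ay+4ρ². Therefore

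$$\sum_{\text{high}}m=O(qh^2). \tag{12}$$

Each side has at least V − δ − Σu(u−1) = q² − O(qh) high vertices. By (12), at least q²/2 of them have m = 0.

Given a line L, choose such a point outside L. It is joined to the points of L by distinct lines, so |L| ≤ q+1. The dual argument bounds the degrees of points.

It follows that the number of low lines is at most

$$\sum_{X_2}(1-v)=h(q-r)+\delta\le h(q+1). \tag{13}$$

### Step 2: good lines

Call a line L *good* if it has exactly q points and

1. |ρ_L| ≤ √q/10,
2. (A|ρ|)_L ≤ q/20, and
3. L is parallel to at most q/10 high lines.

Call the other low lines *bad*. We claim that there are O(h²) bad lines.

By (10) and (12), only O(h²) lines have fewer than q points or violate condition 1 or 3. Let B be the set of lines violating condition 2. By Cauchy–Schwarz and (2),

$$\bigl(|B|q/20\bigr)^2\le\|\rho\|^2\,\|A\mathbf 1_B\|^2\le\|\rho\|^2\bigl(|B|^2+q|B|\bigr).$$

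As ‖ρ‖² ≤ q²/800, we get |B| ≤ 800‖ρ‖²/q = O(h²). This proves the claim.

A good line L has three further properties.

* **(P1)** It has between 0.99q and 1.01q parallels. This follows from (11).
* **(P2)** It contains at most √q/5 low points. Indeed, 1−t vanishes at high points and is at least 1 at low points, and its sum over L is q−(At)_L = r²−ρ_L.
* **(P3)** The sum of m over its high points is at most q/10. Indeed, this sum is at most (A|ρ|)_L+(A²y)_L, and (A²y)_L ≤ Σy because y_L = 0.

### Step 3: parallelism is transitive on good lines

Let L be good and let x be a point outside L. Let p(x) count the lines through x parallel to L. Let p′(x) count the points of L not collinear with x. Lines through x that meet L correspond bijectively to points of L collinear with x, so

$$p(x)=v_x+p'(x). \tag{14}$$

Suppose another good line L′ meets L. By (14), each high point of L′∖L lies on a parallel to L, and these parallels are distinct. By (P2) there are at least 0.99q of them, and all meet L′. So by (P1), *two intersecting good lines have at most 0.02q common parallels.*

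Suppose instead that the good line L′ is parallel to L. The number of other parallels to L that meet L′ is

$$\sum_{x\in L'}(p(x)-1)\le\sum_{x\in L'}p'(x).$$

The right side counts non-collinear pairs in L×L′. By (P2) and (P3), it is at most q/25+2q/10 < q/4.

Thus, if distinct good lines L′ and L″ are both parallel to L, they have at least 0.99q−2−q/2 > 0.02q common parallels. They are therefore parallel. So the good lines split into classes, and two of them are parallel exactly when they lie in the same class.

### Step 4: there are at most h classes

For a good line L, let β_L count its parallels that are not good, and put η_L = 1+r+|ρ_L|+β_L. By (11), the class of L has at least q+1−η_L members. By Step 2, η_L ≤ q/2.

The sum of m over the bad lines is O(qh²), by (10), (11) and Step 2. Together with (12), this gives Σ_L β_L = O(qh²), where L ranges over the good lines. Using (10), (13) and |ρ_L| ≤ 1+ρ_L², we obtain Σ_L η_L = O(qh²).

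The number of classes is the sum over good lines of the reciprocal of the class size. It is therefore at most

$$\sum_{L}\frac1{q+1-\eta_L}\le\sum_L\Bigl(\frac1{q+1}+\frac{2\eta_L}{(q+1)^2}\Bigr)\le h+O(h^2/q)<h+1 .$$

### Step 5: completing the plane

Add h new points, making N in all. Assign a different new point to each class, and add it to every line of that class. The high lines and the extended good lines form a family 𝓕 of N−γ sets of size q+1, where γ = O(h²). Any two members share at most one point.

Each point lies in at most q+1 members of 𝓕. Call it *saturated* if it lies in exactly q+1. Counting incidences shows that at most γ(q+1) points are unsaturated.

The members through a saturated point x cover all N points. A member avoiding x has q+1 points, so it meets each of them. Hence a member containing a saturated point meets every other member.

At most 2γ members contain no saturated point, because any 2γ+1 members cover at least (2γ+1)(q+1−γ) > γ(q+1) points. Discard those members. At least N−3γ ≥ q² members remain, and any two meet in exactly one point. By Metsch's theorem they are lines of a projective plane Π of order q on our N points. The plane Π has at most 3γ further lines.

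Let K be a bad or discarded line of G. Then |K| ≥ q−O(h²) > 2q/3 > 3γ. No two points of K lie on a retained member of 𝓕, so K determines at most 3γ lines of Π. By the de Bruijn–Erdős theorem, K is contained in a single line of Π, which must be one of the further lines. Two such sets K cannot lie in the same line, since each has more than 2q/3 points and they share at most one.

Thus G is a subgraph of the incidence graph of Π. The formula for z(N−h) follows from (1). ∎

## 5. Proof of Theorem 4

Take q = k and n = N−h.

### Part (a)

By (9),

$$n^2=k(k+1)(N-2h)+k(k+1)+(h-1)^2 .$$

So if Theorem 1 applies and R(h) ≤ k, then k·z(n) < n², and hence b_k(2) ≤ n.

Put a = k^{1/3} ≥ 2 and h = ⌊a²−a⌋+1. Then h ≥ 3 and r ≤ a−1. It follows that 2r² ≤ k and R(h) = h(r+1) ≤ k, as required. ∎

### Reduction for parts (b) and (c)

Suppose K_n has a k-colouring with no monochromatic C₄. Let Γ be a largest colour class and let G be its bipartite double cover. By (9),

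$$e(G)\ge n(n-1)/q\ge(q+1)(N-2h),\qquad\text{so}\qquad \delta\le R(h). \tag{15}$$

In each part we derive a contradiction for a suitable h.

### Part (b)

Let h = ⌊ε√q⌋, with ε small enough for Theorem 3 and q large. Then G embeds in a plane Π of order q. Call the points and lines of G *old*, and the other h points and h lines *new*. By (1) and (15), at most R(h) ≤ h² incidences between old elements are missing from G.

Let π be the automorphism of G that exchanges the two copies of each vertex of Γ. We extend π to a polarity of Π.

In the incidence graph of Π, an incident point and line are joined by no path of length three. A non-incident point and line are joined by q+1 internally disjoint paths of length three. Since q+1 > 2h+h², an old point and an old line are non-incident in Π exactly when G contains such a path between them. So π preserves incidence in Π among old elements.

Let P be a new point. At least q+1−h old lines pass through P, and no two of them share an old point. Their images under π are old points, no two of which lie on an old line. These images determine at most h lines, so by the de Bruijn–Erdős theorem they lie on a single new line. Call it π(P). Define π on new lines dually.

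The point π(π(P)) lies on every old line through P, so it equals P. The dual statement also holds. Thus π is an involution, and it preserves incidence whenever at least one of the two elements is old. A new point and a new line are non-incident exactly when they are joined by a path of length three with old interior vertices. This property is preserved too, so π is a polarity.

Since Γ has no loops, each old absolute point gives an incidence missing from G. So π has at most h²+h < q+1 absolute points, contradicting Baer's theorem. ∎

### Part (c)

Let q be even and large, and put h = ⌊q^{2/3} − Cq^{1/3}⌋ for a large constant C. By (15),

$$\delta\le R(h)\le h^{3/2}+h/2\le q-(C-\tfrac12)q^{2/3}. \tag{16}$$

In particular, Lemma 6 applies.

Let x be a vertex of degree q+1. Its neighbourhood in Γ has odd size and induces a graph of maximum degree at most one. So some Γ-neighbour x* of x has no common neighbour with x. Taking x and x* on the same side of G, we have D_{xx*} = 1.

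A vertex with w′ > 0 has degree less than q, so it equals x* for at most q choices of x. Let H be the number of vertices of G of degree q+1. Then (4) gives

$$Q\ge2rH-2q\sum w' .$$

Each entry of w′ is 0 or at least 1, so (6) gives ψ ≥ (2q−3r²)w′ wherever v ≤ 0. By Lemma 6, ψ ≥ 2ru wherever u ≥ 2. With θ = 1−3r²/(2q), it follows that

$$Q+\sum\psi\ \ge\ \theta Q+\sum\psi\ \ge\ 2r\theta\sum u\ \ge\ 4r\theta(V-\delta)=4r\bigl(q^2-O(r^2q)\bigr).$$

By Lemma 6, the left side is at most 2κδ+2δ² ≤ 4rqδ+4q². Since r = (1+o(1))q^{1/3}, we conclude that

$$\delta\ge q-q/r-O(r^2)=q-O(q^{2/3}).$$

For large q the implied constant does not depend on C. This contradicts (16) when C is large enough. ∎

## 6. What remains open

The Ramsey numbers are still not determined, and the conjecture b₅(2) = 28 of [6] is not settled here. However, the term k^{2/3} in Theorem 4(a) is the limit of any argument that only counts edges in one colour. If k = r³ with r a prime power and n = k²+k−r²−r, then Corollary 2(a) gives

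$$k\,z(n)-n^2=r^2(r+1)(2r^2-r-1)>0 .$$

Since z(n)/n² is non-increasing, k·z(n) > n² also holds for every smaller n.

Evaluating I_q(h) in general requires knowledge of all planes of order q. For example, for large q, Theorem 3 shows that z(N−7) = (q+1)(N−14)+21 if and only if some plane of order q contains a Fano subplane.

## References

1. R. Baer, Polarities in finite projective planes, *Bull. Amer. Math. Soc.* 52 (1946), 77–93.
2. N. G. de Bruijn and P. Erdős, On a combinatorial problem, *Indag. Math.* 10 (1948), 421–423.
3. G. Chen, D. Horsley and A. Mammoliti, Exact values for some unbalanced Zarankiewicz numbers, *J. Graph Theory* 106 (2024), 81–109.
4. F. R. K. Chung and R. L. Graham, On multicolor Ramsey numbers for complete bipartite graphs, *J. Combin. Theory Ser. B* 18 (1975), 164–169.
5. G. Damásdi, T. Héger and T. Szőnyi, The Zarankiewicz problem, cages, and geometries, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 56 (2013), 3–37.
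6. J. Dybizbański, T. Dzido and S. Radziszowski, On some Zarankiewicz numbers and bipartite Ramsey numbers for quadrilateral, arXiv:1303.5475.
7. F. Firke, P. Kosek, E. Nash and J. Williford, Extremal graphs without 4-cycles, *J. Combin. Theory Ser. B* 103 (2013), 327–336.
8. Z. Füredi, On the number of edges of quadrilateral-free graphs, *J. Combin. Theory Ser. B* 68 (1996), 1–6.
9. J. He, J. Ma and T. Yang, Some exact results on 4-cycles: stability and supersaturation, arXiv:1912.00986.
10. R. W. Irving, Generalised Ramsey numbers for small graphs, *Discrete Math.* 9 (1974), 251–264.
11. F. Lazebnik and D. Mubayi, New lower bounds for Ramsey numbers of graphs and hypergraphs, *Adv. in Appl. Math.* 28 (2002), 544–559.
12. F. Lazebnik and A. Woldar, New lower bounds on the multicolor Ramsey numbers r_k(C₄), *J. Combin. Theory Ser. B* 79 (2000), 172–176.
13. T. Li and Q. Lin, Upper bounds on the multicolor Ramsey numbers r_k(C₄), *Acta Math. Appl. Sin. Engl. Ser.* (2025).
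14. J. Ma and T. Yang, Upper bounds on the extremal number of the 4-cycle, *Bull. Lond. Math. Soc.* 55 (2023); arXiv:2107.11601.
15. K. Metsch, On the maximum size of a maximal partial plane, *Rend. Mat. Appl.* (7) 12 (1992).
16. I. Reiman, Über ein Problem von K. Zarankiewicz, *Acta Math. Acad. Sci. Hungar.* 9 (1958), 269–273.
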